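# Wiener's Tauberian theorem in $L^1(G//K)$ in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a semisimple Lie group $G$ of real rank one, the size of the spherical transforms decides whether a set of functions generates $L^1(G//K)$. We show that this fails on every group of rank at least two. There is a function generating a proper closed ideal whose transform, divided by that of the heat kernel, is within $\varepsilon$ of $1$ on the whole maximal ideal space. The phenomenon disappears for functions with a finite moment of some positive order, however small. For these we prove Tauberian theorems for $L^1(G//K)$ and $L^1_0(G//K)$, in every rank and at the critical rate of decay. We give applications to $\mu$-harmonic functions and to ideals with empty hull in rank one.

## 1. Introduction

A function in $L^1(\mathbb R^n)$ generates a dense ideal exactly when its Fourier transform has no zeros. Ehrenpreis and Mautner [5] found that the algebra $L^1(G//K)$ of bi-invariant functions on $G=SU(1,1)$ behaves differently: a transform without zeros may still be too small at infinity. Their positive result required additional smoothness of the transform.

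Ben Natan, Benyamini, Hedenmalm and Weit [3], [4] removed that requirement. They characterized the sets generating $L^1(G//K)$, or the ideal $L^1_0(G//K)$ of functions with integral zero, by the zeros and the decay of the transforms. Pusti and Samanta [13] extended the first characterization to all groups of real rank one.

In higher rank, Sitaram [17] treated one function and Narayanan [11] a family. Both assume regularity of the transforms and exclude rapid decay on the whole maximal ideal space. Narayanan and Sitaram [12] need a decay condition only at real points, but their transforms depend only on $\langle\lambda,\lambda\rangle$ and extend to a larger tube without common zeros. It is natural to ask whether regularity can be dispensed with here too.

We prove that *in higher rank it cannot, and that a moment of arbitrarily small positive order is enough.*

We first transfer the problem to a Beurling algebra, using the support and Plancherel argument of Anker [1], [2]. The positive results combine the resolvent method of [3] with Skoda's division theorem [18] and with a dilation argument going back to Shapiro [16]. Hedenmalm [8] studied the related problem of Levin on $L^1(\mathbb R_+^2)$. The counterexample has three classical ingredients: Schwartz's failure of synthesis for the sphere [15], the Wiener–Pitt phenomenon [20], and Varopoulos's tensor algebras [19].

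As applications, we extend to all ranks, for measures with a moment, the version of Furstenberg's theorem [6] given in [3], and we describe all closed ideals with empty hull in rank one.

## 2. The main results

Let $G$ be a connected noncompact semisimple Lie group with finite center and $K$ a maximal compact subgroup. The symbols $\mathfrak a$, $W$, $\rho$ have their usual meaning [9], and $l=\dim\mathfrak a$ is the rank. Let $C_\rho$ be the convex hull of $W\rho$. It is a centrally symmetric polytope, hence the unit ball of a norm $\|\cdot\|_\rho$ on $\mathfrak a^*$.

The maximal ideal space of $L^1(G//K)$ is $T/W$, where $T=\mathfrak a^*+iC_\rho$. The Gelfand transform is the spherical transform $\hat f$, and $\hat f(i\rho)=\int_Gf$. We write $I(M)$ for the closed ideal generated by $M$.

Put $\Lambda(\lambda)=\langle\lambda,\lambda\rangle+|\rho|^2$, so that the heat kernel satisfies $\hat p_t=e^{-t\Lambda}$. On $T$ we have $\Re\Lambda\ge|\Re\lambda|^2$, and $\Lambda$ vanishes only on $iW\rho$. With $|x|$ the distance from $xK$ to $K$, let
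$$\|f\|_\alpha=\int_G|f(x)|(1+|x|)^\alpha\,dx .$$
Finally, let
$$T_R=\{\lambda\in T: e^{\frac\pi2\|\Re\lambda\|_\rho}\le R\},\qquad T_R^0=\{\lambda\in T_R:|\Lambda(\lambda)|\ge1/R\}.$$

**Theorem 1.** *Let $0<\alpha\le1$ and $M\subseteq L^1(G//K)$. Put*
$$S(\lambda)=\sup\{|\hat f(\lambda)|/\|f\|_\alpha: f\in M,\ 0<\|f\|_\alpha<\infty\}.$$

*(a) If $\displaystyle\liminf_{R\to\infty}\frac1R\sup_{T_R}\log\frac1S=0$, then $I(M)=L^1(G//K)$.*

*(b) If $M\subseteq L^1_0(G//K)$ and $\displaystyle\liminf_{R\to\infty}\frac1R\sup_{T^0_R}\log\frac1S=0$, then $I(M)=L_0^1(G//K)$.*

*For every $G$, both statements become false if "$=0$" is replaced by "$\le\varepsilon$" with any $\varepsilon>0$.*

For $SU(1,1)$ these are the two critical rates of [3]. The next theorem applies to arbitrary hulls.

**Theorem 2.** *For $0<\alpha\le1$ there is an integer $N=N(\alpha,l)$ with the following property. If $f_1,\dots,f_n,g\in L^1(G//K)$, $\|f_j\|_\alpha<\infty$ for all $j$, and $|\hat g|\le C\max_j|\hat f_j|^N$ on $T$, then $g\in I(f_1,\dots,f_n)$.*

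Convolution powers of a generator are generators. So if $\|f\|_\alpha<\infty$ and $|\hat f|\ge c|\hat g|$ for some generator $g$, then $f$ is a generator. Without a moment this is false.

**Theorem 3.** *Let $G$ have rank at least two. There is an integer $N$ such that for every $\varepsilon>0$ one can find a function $m$ with*
$$|m(\lambda)-1|\le\varepsilon\qquad(\lambda\in T)$$
*and the following properties.*

*(a) The functions $m(1+\Lambda)^{-N}$ and $me^{-\Lambda}$ are transforms of elements of $L^1(G//K)$, each of which generates a proper closed ideal.*

*(b) The function $m\Lambda e^{-\Lambda}$ is the transform of an element of $L^1_0(G//K)$ which does not generate $L^1_0(G//K)$.*

By Theorem 1, $e^{-\Lambda}$ generates $L^1(G//K)$ and $\Lambda e^{-\Lambda}$ generates $L^1_0(G//K)$. Hence, in rank at least two, no condition on $|\hat f|$ that is insensitive to factors bounded above and below can characterize the generators of either algebra.

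The conditions of Theorem 1 are sharp in the sense stated, but we do not claim that they are necessary. In rank one they are more restrictive than those of [3] and [13]. We do not obtain an explicit necessary and sufficient condition in higher rank, nor the weakest weight that could replace $(1+|x|)^\alpha$.

## 3. Applications

A bounded measurable function $u$ on $G/K$ is $\mu$-harmonic if $\int_Gu(xy)\,d\mu(y)=u(x)$ for all $x$.

**Corollary 4.** *Let $\mu$ be a bi-invariant complex measure with $\mu(G)=1$ and $\int(1+|x|)^\alpha d|\mu|<\infty$ for some $\alpha>0$. If*
$$\liminf_{R\to\infty}\frac1R\sup_{T_R^0}\log^+\frac1{|1-\hat\mu|}=0,$$
*then every bounded $\mu$-harmonic function agrees almost everywhere with a harmonic function.*

In rank one, the transference combined with a theorem of Korenblum [10] gives more, and no moment is needed. Put $\delta(f)=-\limsup_{t\to+\infty}e^{-\pi t/2}\log|\hat f(t\rho)|$.

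**Corollary 5.** *Let $G$ have rank one. If the transforms of the elements of $M$ have no common zero in $T$, then*
$$I(M)=\{f\in L^1(G//K):\delta(f)\ge\inf_{g\in M}\delta(g)\}.$$

The case where the infimum is zero is Theorem 1(a) of [3] and the main theorem of [13].

## 4. Proofs

Constants $C,c>0$ may depend on $G$ and $\alpha$ and may change from line to line.

### Transference to a Beurling algebra

Let $h(H)=\max_{w\in W}w\rho(H)$ be the support function of $C_\rho$, and let $\mathcal B=L^1(\mathfrak a,e^{h})$ under convolution. We denote its norm by $\|\cdot\|$, and write $\|U\|_{(\alpha)}=\int|U|e^h(1+|H|)^\alpha dH$. The Fourier transform $\int U(H)e^{-i\lambda(H)}dH$ is defined on $T$. We usually identify elements of $\mathcal B$ with their transforms.

The Abel transform $\mathcal Af(H)=e^{\rho(H)}\int_{\mathbf N}f(\exp H\,n)\,dn$, where $\mathbf N$ is the Iwasawa nilpotent subgroup, is an injective homomorphism. The function $\mathcal Af$ is $W$-invariant and has Fourier transform $\hat f$. We use two further standard facts [9, Ch. IV], [2].

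* $\mathcal A$ maps $C_c^\infty(G//K)$ onto $C_c^\infty(\mathfrak a)^W$. If $\mathcal Af$ is supported in a compact convex $W$-invariant set $D$, then $f$ is supported in $K\exp(D)K$.
* The Plancherel density has polynomial growth.

**Lemma 6.** *Let $0\le\alpha\le1$.*

*(i) $\|\mathcal Af\|_{(\alpha)}\le|W|\,\|f\|_\alpha$.*

*(ii) There is $N_0$ such that every $W$-invariant $U$ with $\sum_{|\gamma|\le N_0}\|\partial^\gamma U\|_{(\alpha)}<\infty$ equals $\mathcal Af$ for some $f$ with $\|f\|_\alpha$ at most $C$ times this sum.*

*Proof.* We have $\int\mathcal Ag\,e^{w\rho}=\int_Gg$, $e^h\le\sum_we^{w\rho}$, and $|H|\le|\exp H\,n|$. Taking $g=|f|(1+|x|)^\alpha$ gives (i).

In (ii) we may assume by density that $U\in C_c^\infty(\mathfrak a)^W$. Take a smooth partition of unity $\sum_x\chi(\cdot-x)=1$, where $x$ runs over a lattice and $\chi$ is supported in the unit ball $B$. Let $U_x=\mathcal Af_x$ be the $W$-average of $U\chi(\cdot-x)$, so that $U=\sum U_x$. Then $f_x$ is supported in $K\exp(D_x)K$, where $D_x=\operatorname{conv}(Wx)+B$.

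Let $x^+$ be the dominant conjugate of $x$, and let $\omega_1,\dots,\omega_l$ be the basis dual to the simple roots. On $D_x$ we have $\omega_i(H)\le\omega_i(x^+)+C$ for all $i$. The Haar density in polar coordinates is at most $Ce^{2\rho(H)}$, and $\rho$ is a combination of the $\omega_i$ with strictly positive coefficients. Integrating in the coordinates $\omega_i(H)$, we find that $K\exp(D_x)K$ has measure at most $Ce^{2\rho(x^+)}=Ce^{2h(x)}$. By Cauchy–Schwarz and Plancherel, for $N_0$ large,
$$\|f_x\|_\alpha\le C(1+|x|)^\alpha e^{h(x)}\|f_x\|_{L^2}\le C(1+|x|)^\alpha e^{h(x)}\sum_{|\gamma|\le N_0}\int_{x+B}|\partial^\gamma U|.$$
Now sum over $x$. □

**Proposition 7.** *Let $M\subseteq L^1(G//K)$, and let $J$ be the closed ideal of $\mathcal B$ generated by $\mathcal AM$. Then $I(M)=\mathcal A^{-1}(J)$. Moreover, $I(M)=L^1(G//K)$ if and only if $J=\mathcal B$.*

*Proof.* Lemma 6(i) gives $I(M)\subseteq\mathcal A^{-1}(J)$. Conversely, if $\mathcal Af\in J$, then $\mathcal Af$ is a limit of finite sums $\sum U_j*\mathcal Af_j$ with $f_j\in M$ and $U_j\in\mathcal B$. By averaging we may take the $U_j$ to be $W$-invariant.

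By Lemma 6(ii), $U\mapsto\mathcal A^{-1}(U*\mathcal Ap_t)$ is bounded from $\mathcal B^W$ to $L^1(G//K)$. Hence $f*p_t\in I(M)$, and letting $t\to0$ gives $f\in I(M)$. The last assertion follows because $\mathcal Ap_t$ is an approximate identity of $\mathcal B$. □

The function $e^{w\rho}\mathcal Ap_t$ is a Gaussian probability density of variance $2t$. Therefore
$$\|e^{-t\Lambda}\|\le|W|,\qquad\|\lambda_je^{-t\Lambda}\|\le C(1+t^{-1/2}),\tag{4.1}$$
and
$$\|ue^{-t\Lambda}\|\to0\ \ (t\to\infty)\quad\text{if }u\in\mathcal B\text{ vanishes on }iW\rho.\tag{4.2}$$
Also, for a closed ideal $J$ and $u\in\mathcal B$,
$$ue^{-t_0\Lambda}\in J\text{ for some }t_0>0\quad\Longrightarrow\quad u\in J.\tag{4.3}$$
Indeed, $t\mapsto ue^{-t\Lambda}+J$ is analytic on $(0,\infty)$, vanishes for $t\ge t_0$, and tends to $u+J$ as $t\to0$.

### Proof of Theorems 1 and 2

Let $\mathcal B_1=\mathcal B\oplus\mathbb C$. Put $u_r(\lambda)=u(r\lambda)$ for $\frac12\le r<1$. On $\mathcal B_1$ these dilations are contractions and tend strongly to the identity as $r\to1$. Define
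$$[u]=\|u\|+\sup_r\,(1-r)^{-\alpha}\|u_r-u\|.$$
There are six steps.

1. Estimate dilates.
2. Divide by elements of finite norm $[\,\cdot\,]$, up to a small error. This gives Theorem 2.
3. Construct $b\in\mathcal B$ with $\Re b\ge0$ which is $O(1/R)$ off $T_R$, respectively off $T_R^0$.
4. Estimate $(1-\sigma b)^{-1}$ modulo the ideal.
5. Show that a power of $b$ lies in the ideal, and conclude.
6. Prove sharpness.

**Step 1.** If $u$ is holomorphic and square integrable in the interior of $T$, then
$$u_r\in\mathcal B,\qquad\|u_r\|\le C(1-r)^{-l}\|u\|_{L^2(T)}.\tag{4.4}$$
Indeed, $u$ is the transform of a function $U$, and
$$\|u\|_{L^2(T)}^2=c\int|U(H)|^2\int_{C_\rho}e^{2\eta(H)}d\eta\,dH.$$
Let $\epsilon=1-r$, and choose $w$ with $w\rho(H)=h(H)$. Restricting $\eta$ to $(1-\frac\epsilon4)w\rho+\frac\epsilon4C_\rho$ shows that the inner integral is at least $c\epsilon^le^{(2-\epsilon)h(H)}$. Since $\|u_r\|=\int|U|e^{rh}$ and $\int e^{-\epsilon h}=C\epsilon^{-l}$, Cauchy–Schwarz gives (4.4).

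It follows that a function $u$ which is holomorphic and exponentially decreasing in a larger tube $sT$, $s>1$, belongs to $\mathcal B$. So does $Eu=\sum\lambda_j\partial_ju$. Since $u-u_r=\int_r^1(Eu)_t\,dt/t$, we get $\|u-u_r\|\le C_u(1-r)$, and so $[u]<\infty$.

Next we show that
$$[\hat fe^{-\Lambda}]\le C\|f\|_\alpha,\qquad|\hat f(\lambda)-\hat f(\lambda')|\le C\|f\|_\alpha|\lambda-\lambda'|^\alpha\quad(\lambda,\lambda'\in T).\tag{4.5}$$
Multiplication by $e_H(\lambda)=e^{-i\lambda(H)}$ has norm at most $e^{h(H)}$ on $\mathcal B$. Also
$$(e_He^{-\Lambda})_r-e_He^{-\Lambda}=e_{rH}\big((e^{-\Lambda})_r-e^{-\Lambda}\big)+(e_{rH}-e_H)e^{-\Lambda}.$$
The norm of this is at most $Ce^{h(H)}\big(1-r+\min(1,(1-r)|H|)\big)$. Similarly, $|e_H(\lambda)-e_H(\lambda')|\le e^{h(H)}\min(2,|H||\lambda-\lambda'|)$. Integrating both bounds against $|\mathcal Af|$ and using Lemma 6(i) gives (4.5).

**Step 2.** We use the following case of Skoda's theorem [18, Théorème 1]. Let $g,g_1,\dots,g_n$ be holomorphic in a pseudoconvex open subset of $\mathbb C^l$, and put $\Phi=\sum|g_j|^2$. If $\int|g|^2\Phi^{-l-2}<\infty$, then $g=\sum g_ju_j$ with $u_j$ holomorphic and
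$$\int\sum|u_j|^2\,\Phi^{-l-1}\le(l+1)\int|g|^2\Phi^{-l-2}.$$

Fix an integer $k\ge(l+1)/\alpha$ and put $N=k(l+2)$.

**Lemma 8.** *Let $F_1,\dots,F_n\in\mathcal B_1$ with $[F_j]\le1$. Let $g\in\mathcal B$, and suppose that*
$$Q^2=\int_T|g|^2(\max_j|F_j|)^{-2N}<\infty.$$
*Then $g_r=\sum F_jx_j+y$ with $x_j,y\in\mathcal B$ and*
$$\|x_j\|\le Cn^{l+2}Q(1-r)^{-l},\qquad\|y\|\le Cn^{l+2}Q(1-r).$$

*Proof.* Apply Skoda's theorem in the interior of $T$ with $g_j=F_j^k$. Since $\Phi\le n$, we get $g=\sum F_j^ku_j$ with $\|u_j\|_{L^2(T)}\le Cn^{(l+1)/2}Q$. Dilate this identity and write
$$(F_j)_r^k=\big((F_j)_r-F_j\big)^k+F_jE_j,\qquad\|E_j\|\le k.$$
The first term has norm at most $(1-r)^{\alpha k}\le(1-r)^{l+1}$. Take $x_j=E_j(u_j)_r$ and $y=\sum((F_j)_r-F_j)^k(u_j)_r$, and apply (4.4). □

To prove Theorem 2, let $J$ be the closed ideal of $\mathcal B$ generated by the $\hat f_j$. By (4.5), Lemma 8 applies to small multiples $F_j$ of $\hat f_je^{-\Lambda}$ and to the function $\hat ge^{-(N+1)\Lambda}$. Letting $r\to1$ shows that this function lies in $J$. Now use (4.3) and Proposition 7. □

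**Step 3.** Write $C_\rho=\{\eta:\eta(X)\le1\text{ for }X\in\mathcal X\}$, with one vector $X$ for each facet. The set $\mathcal X$ is invariant under $W$ and under $X\mapsto-X$. Put
$$\tau(\lambda)=\Big(\sum_{X\in\mathcal X}\cosh\tfrac\pi4\lambda(X)\Big)^2.$$
On $T$ each summand has argument in $[-\frac\pi4,\frac\pi4]$ and real part at least $2^{-1/2}\cosh\frac\pi4\Re\lambda(X)$. Thus
$$\Re\tau\ge0,\qquad\tfrac18e^{\frac\pi2\|\Re\lambda\|_\rho}\le|\tau|\le Ce^{\frac\pi2\|\Re\lambda\|_\rho}\qquad\text{on }T.\tag{4.6}$$
The bounds on $|\tau|$ persist on $\frac32T$ with other constants. Define
$$b=\frac{c}{1+\tau}\ \text{ in case (a)},\qquad b=\frac c{1+\tau+1/\Lambda}=\frac{c\Lambda}{1+\Lambda+\Lambda\tau}\ \text{ in case (b)}.$$
The denominators $1+\tau$ and $1+\Lambda+\Lambda\tau$ have no zeros on $T$, and none on $\frac32T$ when $\Re\lambda$ is large. So $b$ is holomorphic and exponentially decreasing in a larger tube. By Step 1 we may choose $c>0$ so that $[b]\le1$.

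Clearly $\Re b\ge0$ on $T$. Let $\Omega_R$ denote $T_R$ in case (a) and $T_R^0$ in case (b). For large $R$, (4.6) gives
$$|b|\le C_1/R\quad\text{on }T\setminus\Omega_R.\tag{4.7}$$
In case (b) we use here that $1/\Lambda$ is bounded where $\Re\lambda$ is large, and that $\tau$ is bounded where $|\Lambda|\le1$.

**Step 4.** Let $J$ be as in Proposition 7. Let $|\sigma|\ge1$ and $F_0=(1-\sigma b)/(2|\sigma|)$, so that $[F_0]\le1$. Suppose that $F_1,\dots,F_n\in J$ (with $n\ge0$), that $[F_j]\le1$, and that $\max_{0\le j\le n}|F_j|\ge\delta>0$ on $T$. We claim that $1-\sigma b$ is invertible in $\mathcal B_1/J$, with
$$\|(1-\sigma b)^{-1}\|\le\big(C(n+1)|\sigma|/\delta\big)^{A},\tag{4.8}$$
where $A$ is an integer depending only on $\alpha$ and $l$.

Apply Lemma 8 to $F_0,\dots,F_n$ and $g=\sigma b$. Here $Q\le C|\sigma|\delta^{-N}$. Modulo $J$,
$$1=(1-\sigma b)\Big(1+\frac{x_0}{2|\sigma|}\Big)+\sigma(b-b_r)+y.$$
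Take $1-r$ to be a suitable fixed negative power of $C(n+1)|\sigma|/\delta$. Then each of the last two terms has norm at most $\frac14$, and the bound for $x_0$ gives (4.8).

**Step 5.** Let $\delta_R=\inf_{\Omega_R}S\le1$. By hypothesis, $\log(1/\delta_R)=o(R)$ along a sequence $R\to\infty$. Take $R$ in this sequence.

The set $\Omega_R$ has a $(c\delta_R)^{1/\alpha}$-net with $n\le C(\log R)^l\delta_R^{-2l/\alpha}$ points. At each of them choose $f_j\in M$ with $|\hat f_j|/\|f_j\|_\alpha\ge\frac34\delta_R$. By (4.5), for $c$ small, $\max_j|\hat f_j|/\|f_j\|_\alpha\ge\frac12\delta_R$ throughout $\Omega_R$. Hence the functions $F_j=c\hat f_je^{-\Lambda}/\|f_j\|_\alpha\in J$ satisfy $[F_j]\le1$ and
$$\max_j|F_j|\ge c\,\delta_R\,e^{-C\log^2R}\quad\text{on }\Omega_R.$$
If $1\le|\sigma|\le R/(2C_1)$, then $|F_0|\ge1/(4|\sigma|)$ off $\Omega_R$, by (4.7). For such $\sigma$, (4.8) gives
$$\log\|(1-\sigma b)^{-1}\|\le C\big(\log(1/\delta_R)+\log^2R\big)=o(R).\tag{4.9}$$
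For $|\sigma|<1$ the inverse exists since $\|b\|\le1$. Thus $\sigma\mapsto(1-\sigma b)^{-1}\in\mathcal B_1/J$ is entire.

If $\Re\sigma\le-1$, then on $T$
$$|1-\sigma b|\ge|\sigma|\,\Re(b-1/\sigma)\ge1/|\sigma|.$$
So (4.8) with $n=0$ gives $\|(1-\sigma b)^{-1}\|\le C|\sigma|^{3A}$ in this half-plane.

In the half-plane $\Re\sigma\ge-1$, the function $(\sigma+2)^{-3A}(1-\sigma b)^{-1}$ is bounded on the edge. By (4.9) it is at most $e^{o(R)}$ on semicircles of radius comparable to $R$, along our sequence. By the Phragmén–Lindelöf theorem it is bounded. Hence $(1-\sigma b)^{-1}=\sum\sigma^jb^j$ is a polynomial in $\sigma$, and $b^\nu\in J$ for some $\nu\ge1$.

In case (a), multiplying by $(1+\tau)^\nu e^{-\Lambda}\in\mathcal B$ gives $e^{-\Lambda}\in J$. Then $J=\mathcal B$ by (4.3).

In case (b), multiplying by $(1+\Lambda+\Lambda\tau)^\nu e^{-t\Lambda}\in\mathcal B$ gives $\Lambda^\nu e^{-t\Lambda}\in J$ for all $t>0$. So for $u\in\mathcal B$, the function $t\mapsto ue^{-t\Lambda}+J$ is a polynomial. It is bounded by (4.1), and hence constantly equal to $u+J$. By (4.2), $J$ contains every $u$ vanishing on $iW\rho$.

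Proposition 7 now gives both conclusions.

**Step 6.** For $\varepsilon>0$ consider the $W$-invariant functions
$$u_a=e^{-\Lambda-\varepsilon\tau},\qquad u_b=\Lambda^{2l+5}e^{-\Lambda-\varepsilon/\Lambda}.$$
Their derivatives of order at most $l+2$ are continuous and rapidly decreasing on $T$. Moving the Fourier inversion integral to $\mathfrak a^*+iw\rho$ shows that every derivative of their inverse transforms is $O(e^{-h(H)}(1+|H|)^{-l-2})$. By Lemma 6(ii), they are transforms of functions with finite first moment. For these functions the lower limits in (a) and (b), respectively, are at most $C\varepsilon$.

Restrict the transforms to the strip $\{z\rho:|\Im z|\le1\}\subseteq T$. By (4.6), $|u_a(x\rho)|\le\exp(-\frac\varepsilon8e^{\pi|x|/2})$ for real $x$. Also $|u_b(iy\rho)|\le C\exp(-c\varepsilon/(1-y))$ for $0<y<1$. Thus the restrictions have nonconstant singular inner factors, at infinity and at $z=i$ respectively.

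Divisibility by an inner function is preserved under multiplication by bounded holomorphic functions and under uniform limits. So the first ideal does not contain $e^{-\Lambda}$, and the second does not contain $\Lambda e^{-\Lambda}$. This completes the proof of Theorem 1. □

*Remark.* A lower bound at real points alone would not suffice. Take $G=SU(1,1)^2$, with coordinates in which $T=\{|\Im\lambda_j|\le1\}$. Put $\zeta=(1+\cosh\frac\pi2\lambda_1)^{-1}$ and
$$u=\exp\big(-\Lambda-(\zeta+1+\lambda_2^2)^{-1}\big).$$
Since $\Re\zeta\ge|\zeta|^2$, all derivatives of $u$ decrease rapidly on $T$. The function $u$ has no zeros on $T$ and is at least $e^{-1-\Lambda}$ on $\mathfrak a^*$. Yet its restriction to $\lambda_2=i$ has a singular inner factor.

### Proof of Theorem 3

There are four steps.

1. Build Jordan chains of any length, with uniform bounds, for elements of $\ell^1(\mathbb Z^d)$ whose Fourier transforms are uniformly small.
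2. Use them to obtain a joint eigenfunction on the line, with eigenvalues in a Banach algebra.
3. Place the construction on a facet of $C_\rho$ to get a proper ideal of $\mathcal B$.
4. Return to $G$.

If $Z$ is a discrete abelian group, $u\in\ell^1(Z)$ and $r$ is bounded on $Z$, put $(u\cdot r)(\gamma)=\sum_\beta u(\beta)r(\gamma+\beta)$. On $\mathbb Z^d$ we write $\hat u(x)=\sum u(\beta)e^{i\beta\cdot x}$.

**Step 1.**

**Lemma 9.** *There is an absolute constant $C_0$ such that for all $n\ge1$ and $\epsilon>0$ one can find $d$, $u\in\ell^1(\mathbb Z^d)$ and $r_0,\dots,r_n\in\ell^\infty(\mathbb Z^d)$ with*
$$\|u\|_1\le C_0,\qquad\|\hat u\|_\infty\le\epsilon,\qquad\|r_k\|_\infty\le1,$$
$$u\cdot r_0=0,\quad r_0(0)=1,\qquad u\cdot r_k=r_{k-1},\quad r_k(0)=0\quad(1\le k\le n).$$

*Proof.* We start with Schwartz's example. For $\gamma\in\mathbb Z^3$, the mean of $e^{i\gamma\cdot x}$ over the sphere $|x|=t$ is $y_t(\gamma)=\sin(t|\gamma|)/(t|\gamma|)$. Choose $u_0\in\ell^1(\mathbb Z^3)$ with $\hat u_0$ smooth and equal to $|x|-1$ for $\frac12\le|x|\le\frac32$. Then $u_0\cdot y_t=(t-1)y_t$ for $t$ near $1$.

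The derivatives $\partial_ty_t$ are uniformly bounded, so we may differentiate at $t=1$. With $y=y_1$ and $y'=\cos|\gamma|-y$, we obtain
$$u_0\cdot y=0,\qquad u_0\cdot y'=y,\qquad y(0)=1,\qquad y'(0)=0.$$
For $\gamma\ne0$ we have $|y|\le\sin1$ and $|y'|\le2$. Hence $|y+zy'|\le1$ everywhere when $|z|\le\frac1{20}$.

Next we lengthen the chain. On $(\mathbb Z^3)^{2n}$ define $P_k$ by
$$\prod_{i=1}^{2n}(y+zy')(\gamma_i)=\sum_kz^kP_k(\gamma).$$
Cauchy's estimate gives $|P_k|\le20^k$. Also $P_0(0)=1$, and $P_k(0)=0$ for $k\ge1$. Let $U$ be the average of the $2n$ copies of $u_0$ placed on the different factors. Expanding the product gives
$$U\cdot P_0=0,\qquad U\cdot P_k=\frac{2n-k+1}{2n}P_{k-1}.$$
Thus $40U$ and the functions
$$\tilde P_k=40^{-k}\prod_{i=1}^k\frac{2n}{2n-i+1}\;P_k\qquad(0\le k\le n)$$
have all the required properties, with $C_0=40\|u_0\|_1$, except the bound by $\epsilon$.

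To obtain that bound, define on $\mathbb Z^n$
$$q=\frac1Y\sum_{t=1}^Ye^{it^{n+1}}\delta_{(t,t^2,\dots,t^n)}.$$
Weyl's estimate for exponential sums with irrational leading coefficient is uniform in the lower coefficients. So $\|\hat q\|_\infty\to0$ as $Y\to\infty$.

The first $n$ power sums of $t_1,\dots,t_n$ determine the $(n+1)$st. Hence there is no cancellation in $q^{*n}$, and $\|q^{*n}\|_1=\|q\|_1=1$. Choose $\omega$ with $|\omega|\le1$ and $(q^{*n}\cdot\omega)(0)=1$, and put $\omega_k=q^{*(n-k)}\cdot\omega$. Then $|\omega_k|\le1$, $\omega_0(0)=1$ and $q\cdot\omega_k=\omega_{k-1}$. For $Y$ large, $u=q\otimes40U$ and $r_k=\omega_k\otimes\tilde P_k$ satisfy the lemma. □

**Step 2.**

**Lemma 10.** *Let $\mathcal R$ be a commutative unital Banach algebra. Let $a_1,a_2,\ldots\in\mathcal R$ be limits of nilpotent elements, with $\|a_j\|\le2$, and let $\epsilon_j>0$. Then there are $v_j\in\ell^1(\mathbb Z_+)$ and a bounded continuous $\psi:\mathbb R\to\mathcal R$ with $\psi(0)=1$ such that*
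$$\|v_j\|_1\le C2^j,\qquad\sup_{|z|\le1}\Big|\sum_nv_j(n)z^n\Big|\le\epsilon_j,\qquad\sum_nv_j(n)\psi(t+n)=a_j\psi(t).$$
*The constant $C$ is absolute.*

*Proof.* We first solve the problem on a larger group. The nilpotent elements form a subspace, so we can write $a_j=\sum_{i\ge0}a_{ji}$ with $a_{ji}$ nilpotent and $\|a_{ji}\|\le4^{1-i}$. Let $t_{ji}=2^{j-i+2}$, so that $\|a_{ji}/t_{ji}\|\le2^{-i-j}$.

For each pair $(j,i)$, apply Lemma 9 with $\epsilon=2^{-j-4}\epsilon_j$ and with $n$ so large that $a_{ji}^{n+1}=0$. Call the resulting element $u_{ji}\in\ell^1(\mathbb Z^{d_{ji}})$, and put
$$r^{ji}=\sum_{k=0}^n(a_{ji}/t_{ji})^kr_k .$$
Then
$$t_{ji}u_{ji}\cdot r^{ji}=a_{ji}r^{ji},\qquad r^{ji}(0)=1,\qquad\|r^{ji}\|_\infty\le(1-2^{-i-j})^{-1}.$$

On $Z=\bigoplus_{j,i}\mathbb Z^{d_{ji}}$ define $r(\gamma)=\prod r^{ji}(\gamma_{ji})$ and $u_j=\sum_it_{ji}u_{ji}$. Only finitely many factors of the product differ from $1$. The function $r$ is bounded, $r(0)=1$, and
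$$u_j\cdot r=a_jr,\qquad\|u_j\|_1\le2^{j+3}C_0,\qquad\|\hat u_j\|_\infty\le\epsilon_j/2.\tag{4.10}$$

We now pass to one variable by Varopoulos's method. There is a Cantor set $E\subset(0,2\pi)$ on which every continuous unimodular function is a uniform limit of functions $e^{inx}$, $n\in\mathbb Z$ (a Kronecker set, [14, Theorem 5.2.2]). Approximating constants close to $1$ shows that there are arbitrarily large positive $n$ with $e^{inx}$ as close to $1$ on $E$ as we wish. So positive $n$ suffice in all these approximations.

Split $E$ into two disjoint Cantor sets $E_1,E_2$. The dual group $\hat Z$ is a countable product of circles, so there are continuous surjections $\pi_i:E_i\to\hat Z$. Choose probability measures $\mu_i$ on $E_i$ whose images are Haar measure. For $\gamma\in Z$, regarded as a character of $\hat Z$, the functions $\chi^i_\gamma=\gamma\circ\pi_i$ are orthonormal in $L^2(\mu_i)$.

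Let $V$ be the projective tensor product $C(E_1)\hat\otimes C(E_2)$, a Banach algebra. By Bessel's inequality, the formula
$$\Psi(f\otimes g)=\sum_{\gamma\in Z}r(\gamma)\,\langle f,\chi^1_\gamma\rangle\langle g,\chi^2_\gamma\rangle$$
defines a bounded linear map $\Psi:V\to\mathcal R$, with $\Psi(1)=1$. For $u\in\ell^1(Z)$ put $\iota u=\sum u(\beta)\chi_\beta^1\otimes\chi_\beta^2$. Shifting the index of summation and using (4.10) gives
$$\Psi\big((\iota u_j)\,x\big)=a_j\Psi(x)\qquad(x\in V).\tag{4.11}$$

Let $k_t=e^{itx}\otimes e^{ity}\in V$ and $\psi(t)=\Psi(k_t)$. For $v\in\ell^1(\mathbb Z_+)$ put $\Theta v=\sum v(n)k_n$. By (4.11), it remains only to solve $\Theta v_j=\iota u_j$ with the stated bounds.

On a Cantor set, the convex hull of the unimodular continuous functions is dense in the unit ball. If $f$ and $g$ are unimodular, then $f\otimes g$ is a limit of elements $k_n$ with $n\ge0$. So $\Theta$ maps the unit ball onto a dense subset of the unit ball of $V$. By successive approximation, each $x\in V$ has a preimage of norm at most $2\|x\|$.

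Let $\eta=\min(1,\epsilon_j/10)$. Truncate $u_j$ to a finitely supported $u'$ with $\|u_j-u'\|_1\le\eta$. It involves finitely many coordinates of $Z$, say the first $d$. For $1\le\nu\le d$, choose $n_\nu$ so that $e^{in_\nu x}$ is close to the $\nu$th coordinate of $\pi_i(x)$ on $E_i$, for $i=1,2$. Then choose a large $n_0$ with $e^{in_0x}$ close to $1$ on $E$. If the approximations are good enough,
$$v'=\sum_\beta u'(\beta)\,\delta_{n_0+\beta_1n_1+\dots+\beta_dn_d}$$
lies in $\ell^1(\mathbb Z_+)$ and satisfies $\|\Theta v'-\iota u_j\|\le2\eta$.

We have $\|v'\|_1\le\|u_j\|_1$. The polynomial $\sum v'(n)z^n=z^{n_0}\sum u'(\beta)z^{\beta_1n_1+\dots+\beta_dn_d}$ is bounded by $\|\hat u'\|_\infty\le\epsilon_j/2+\eta$ on the unit circle, and hence on the disk. Adding to $v'$ a preimage of $\iota u_j-\Theta v'$ of norm at most $4\eta$ gives $v_j$. □

**Step 3.**

**Proposition 11.** *Let $l\ge2$, $g\in\mathcal B$ and $\epsilon>0$. There is a continuous function $m_0$ on $T$ with $|m_0-1|\le\epsilon$ such that $m_0g$ belongs to $\mathcal B$ and generates a proper closed ideal.*

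*Proof.* Fix $X\in\mathcal X$. The facet $\{\eta\in C_\rho:\eta(X)=1\}$ has dimension $l-1\ge1$, so it contains a segment with endpoints $\eta\pm\frac\pi2\xi$, where $\xi\neq0$. This is the only place where the rank is used. We have
$$\eta(X)=h(X)=1,\qquad\xi(X)=0,\qquad\eta(H)+\tfrac\pi2|\xi(H)|\le h(H).$$
Choose $X'\in\mathfrak a$ with $\xi(X')=1$, and then $\beta\in\mathfrak a^*$ with $\beta(X)=1$ and $\beta(X')=0$.

Let $H^\infty$ be the algebra of bounded holomorphic functions in $\Re s>0$, and let $\mathcal R=H^\infty/e^{-s}H^\infty$. We denote cosets by $\{\cdot\}$. For real $x$ we have $\|s^{ix}\|_\infty=e^{\pi|x|/2}$. With $\kappa(s)=s/(1+s)^2$, the map $x\mapsto\kappa s^{ix}$ is norm continuous, and $\{\kappa\}\ne0$.

For a smooth probability density $\theta_j$ supported near $0\in\mathbb R$, put
$$e_j=\int\theta_j(x)e^{-x\eta(X')}\delta_{xX'}\,dx,\qquad a_j=\Big\{\int\theta_j(x)s^{ix}dx\Big\}.$$
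Thus $e_j$ is a measure on $\mathfrak a$. Let $g_1=g$ and $g_{j+1}=g_j-g_j*e_j$. Choose the supports of the $\theta_j$ successively so small that
$$\int e^h\,d|e_j|\le2,\qquad\|a_j\|\le2,\qquad\|g_{j+1}\|\le4^{-j}.$$
Then $g=\sum g_j*e_j$ in $\mathcal B$.

The function $\int\theta_j(x)s^{ix}dx$ tends to zero uniformly as $|s|\to\infty$. So it is the uniform limit, as $t\downarrow0$, of its products with $e^{-ts}$, and these products are nilpotent in $\mathcal R$. We may therefore apply Lemma 10, with $\epsilon_j=6^{-j}\epsilon$. Put
$$V_j=\sum_{n\ge0}v_j(n)e^{-n}\delta_{nX},\qquad\phi(H)=e^{\eta(H)}\{\kappa s^{i\xi(H)}\}\,\psi(\beta(H)).$$
Then $\int e^hd|V_j|\le C2^j$. Since $|e^{-1-i\lambda(X)}|\le1$ on $T$, we also have $|\hat V_j|\le\epsilon_j$ there. The function $\phi:\mathfrak a\to\mathcal R$ is continuous, $\|\phi(H)\|\le Ce^{h(H)}$, and $\phi(0)\ne0$.

For a measure or function $\nu$ on $\mathfrak a$, write $(\nu\cdot\phi)(H)=\int\phi(H+H')\,d\nu(H')$. Translation by $xX'$ multiplies $\phi$ by $e^{x\eta(X')}\{s^{ix}\}$. Translation by $nX$ multiplies it by $e^n$ and adds $n$ to the argument of $\psi$. Hence
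$$e_j\cdot\phi=a_j\phi=V_j\cdot\phi.$$

The series
$$F=g-\sum_jg_j*V_j=\sum_jg_j*(e_j-V_j)$$
converges in $\mathcal B$, and $F\cdot\phi=0$. So the bounded linear map $U\mapsto\int U(H)\phi(H)\,dH$ vanishes on $F*\mathcal B$. It is not the zero map, because $\phi(0)\neq0$. Thus $F$ generates a proper closed ideal.

Finally, the transform of $F$ is $m_0$ times that of $g$, where
$$m_0=1-\sum_j\hat V_j\prod_{i<j}(1-\hat e_i),\qquad|m_0-1|\le\sum_j3^{j-1}\epsilon_j\le\epsilon.\qquad\square$$

**Step 4.** By (4.1), the functions $g=(1+\Lambda)^{-1}=\int_0^\infty e^{-t}e^{-t\Lambda}dt$ and $\lambda_jg$ belong to $\mathcal B$. Apply Proposition 11 to $g$, with $\epsilon$ so small that $m(\lambda)=\prod_{w\in W}m_0(w\lambda)$ satisfies $|m-1|\le\varepsilon$. Let $N=N_0+|W|$. Then
$$m(1+\Lambda)^{-N}=g^{N_0}\prod_{w\in W}(m_0g)\circ w$$
is the transform of a $W$-invariant function whose derivatives of order at most $N_0$ lie in $\mathcal B$. By Lemma 6(ii) it equals $\hat f$ for some $f\in L^1(G//K)$. It is a multiple of $m_0g$ in $\mathcal B$, so $I(f)$ is proper by Proposition 7.

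By Lemma 6(ii), $(1+\Lambda)^Ne^{-\Lambda}$ and $\Lambda(1+\Lambda)^Ne^{-\Lambda}$ are transforms of elements of $L^1(G//K)$. Hence $me^{-\Lambda}$ and $m\Lambda e^{-\Lambda}$ are transforms of elements of $I(f)$. This proves (a).

We may assume $\varepsilon<1$, so that $\hat f(i\rho)\neq0$. If $m\Lambda e^{-\Lambda}$ generated $L^1_0(G//K)$, then $I(f)$ would contain both this hyperplane and $f$, and would not be proper. This proves (b). □

### Proofs of the corollaries

*Proof of Corollary 4.* We may assume $\alpha\le1$. The function $f=p_1-p_1*\mu$ lies in $L_0^1(G//K)$, has $\|f\|_\alpha<\infty$, and has transform $(1-\hat\mu)e^{-\Lambda}$. By Theorem 1(b), $I(f)=L^1_0(G//K)$.

Let $u$ be bounded and $\mu$-harmonic. The functions $g\in L^1(G//K)$ with $\int u(xy)g(y)\,dy=0$ for all $x$ form a closed ideal containing $f$. This ideal therefore contains every $p_t-p_s$. So $u*p_t$ is independent of $t$. It is then harmonic and equal to $u$ almost everywhere. □

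*Proof of Corollary 5.* In rank one, $\mathcal B$ is $L^1(\mathbb R,e^{|x|})$. For a transform $u$ put $\delta_\pm(u)=-\limsup_{t\to\pm\infty}e^{-\pi|t|/2}\log|u(t)|$. Korenblum's theorem ([10]; see also [7]) states that a set $\mathcal M$ with no common zero in $|\Im z|\le1$ generates the closed ideal
$$\{u:\delta_+(u)\ge\inf_{\mathcal M}\delta_+,\ \ \delta_-(u)\ge\inf_{\mathcal M}\delta_-\}.$$
Spherical transforms are even, so $\delta_+=\delta_-=\delta$ on them. Now apply Proposition 7. □
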